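\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\la}{\mathtt a}
\newcommand{\lb}{\mathtt b}

\begin{document}

\title{Algorithms and Undecidability for\\
Multi-type Branching Processes in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that it is undecidable whether the extinction probability of a
multi-type branching process in a random environment exceeds $1/2$. There is no
controller, every offspring distribution is finite and rational, and the
environment is a single fair coin, tossed once per generation. Without the coin
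the problem is decidable, even for branching Markov decision processes. The proof
makes the process evaluate a theta series, in which the contributions of all
non-solutions to an instance of Post's correspondence problem cancel exactly.

We also show that the extinction probability can nevertheless be computed to any
desired precision. The algorithm applies to every such process, with no
irreducibility, positivity or non-criticality assumption. Finally, we observe
that every non-trivial approximation is PSPACE-hard.
\end{abstract}

\section{Introduction}

A multi-type branching process (BP) describes a population whose members
reproduce at random, according to distributions that depend on their types. The
basic quantity attached to it is the probability that the population dies out.
The extinction probabilities form the least fixed point of a system of
probabilistic polynomial equations, and their complexity is well understood. One
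can decide in P-time whether they equal $0$ or $1$ \cite{EY09}. One can
approximate them in P-time, and comparing them with a rational number is
equivalent to the problem PosSLP \cite{ESY12}. Etessami, Stewart and Yannakakis
\cite{ESY-BMDP} extended the P-time approximation to \emph{branching Markov
decision processes} (BMDPs), in which a controller influences reproduction. Exact
comparison remains decidable for BMDPs, in PSPACE \cite{EY15} and indeed within
the counting hierarchy \cite{Mei26}.

All of these results use the independence of different individuals, which is what
produces a finite system of equations. In most applications individuals are not
independent, because a harsh season or a treatment acts on all of them at once.
The classical model for this is the \emph{branching process in a random
environment} (BPRE) of Smith and Wilkinson \cite{SW69} and Athreya and Karlin
\cite{AK71}. In each generation one environment is drawn at random, and it
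determines the offspring distributions of the whole population.

In this paper we settle the computability of both quantitative extinction
problems for multi-type BPREs. Write $q^*$ for the extinction probability.
\begin{itemize}
\item It is undecidable whether $q^*>1/2$, even with two equally likely
environments (Theorem \ref{thm:undec}).
\item There is an algorithm that, for every BPRE and every $\epsilon>0$, computes
$q^*$ within $\epsilon$ (Theorem \ref{thm:approx}).
\item It is PSPACE-hard to distinguish $q^*=0$ from $q^*=1$ (Proposition
\ref{prop:pspace}).
\end{itemize}

The first result needs a different mechanism from the usual ones. Undecidability
proofs for probabilistic systems normally use a quantifier over words, a
controller, or an absolute value, in order to single out a word that encodes a
halting computation. A BPRE offers none of these. The number $q^*$ is a plain
average over all environment sequences. A sequence that encodes a solution has
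tiny probability, and all the other sequences contribute to the average too. We
arrange that these other contributions add up \emph{exactly} to a known rational
number. The tool is an identity for theta series, whose terms are powers of $1/2$
with quadratic exponents. Such a term is the probability that a population of
quadratic size is wiped out in one step.

For the second result the difficulty is to bound $q^*$ from above, that is, to
certify survival. We prove that a population can survive in only two ways. Either
it contains an individual whose descendants cannot all die in the environment that
lies ahead, or it accumulates unboundedly many individuals of a type that has
positive logarithmic growth. The probability of the first event can be computed
from a finite Markov chain, and the second has a finite certificate. The algorithm
never has to decide whether the process is critical.

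We leave three questions open. We give no bound on the running time of the
approximation algorithm. We do not extend it to processes with a controller,
although both lower bounds of course apply to those. We also do not determine
whether $q^*=1$ is decidable.

\medskip

\noindent {\bf Related work:}
The probabilistic literature gives criteria for almost sure extinction of a
multi-type BPRE in terms of the top Lyapunov exponent of its mean matrices, under
positivity and non-degeneracy assumptions. See \cite{AK71,Kap74,Tan81}, the survey
\cite{DVS11}, and \cite{OS24} for matrices that may have zero entries. Agresti
\cite{Agr75} gave bounds for single-type processes. Section \ref{sec:approx} is in
the spirit of these works, but it has to cover the degenerate cases as well, and to
determine the probability itself. Algorithms and hardness results for Lyapunov
exponents appear in \cite{TB97,PJ12}.

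The closest undecidability results that we know are for probabilistic automata
\cite{Paz71}, for recursive MDPs with several exits \cite{EY15}, and for the total
variation distance of hidden Markov models \cite{Kie18}. They rely, respectively,
on a quantifier, a controller and an absolute value. The functions that we
construct are computed by polynomial automata, for which it is decidable whether
the function is identically zero \cite{BDSW17}. For moment invariants of unguarded
polynomial probabilistic loops, hardness for the Skolem problem was shown in
\cite{MMK24}. Several of our ingredients are classical. The identity in Lemma
\ref{lem:theta} is a case of Jacobi's triple product identity. Lemma \ref{lem:dom}
is a standard fact about rational series (cf.\ \cite{SS78}), and Claim
\ref{cl:drift} adapts an idea of Kesten \cite{Kes75}.

\section{Definitions and Background}

As in \cite{ESY-BMDP}, a {\bf probabilistic polynomial} has non-negative rational
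coefficients whose sum, including the constant term, is at most $1$.

\begin{definition}
A {\bf BPRE} consists of a set $\{1,\dots,n\}$ of types, a finite set $\Sigma$ of
environments with positive rational probabilities $\pi(\sigma)$ that sum to $1$,
and, for each $\sigma\in\Sigma$ and each type $i$, a finitely supported rational
offspring distribution on $\N^n$.
\end{definition}

Let $F_{\sigma,i}$ be the generating function of this distribution, and let
$F_\sigma=(F_{\sigma,1},\dots,F_{\sigma,n})$. The environment sequence
$\xi=\xi_1\xi_2\cdots$ is i.i.d.\ with law $\pi$. Given $\xi$, the individuals of
generation $t-1$ reproduce independently, using the distributions for $\xi_t$.
Their children form generation $t$, whose vector of type counts is $Z_t\in\N^n$.
Given $\xi$, the descendants of one individual of type $i$ die out with probability
$q_i(\xi)$, where
\[
q(\xi)=\lim_{t\to\infty}F_{\xi_1}\circ\dots\circ F_{\xi_t}(0),
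\qquad q(\sigma\xi)=F_\sigma(q(\xi)).
\]
The limit is increasing. The process starts with one individual of type $1$, and
its {\bf extinction probability} is $q^*=\Ex\, q_1(\xi)$.

We may let the $F_{\sigma,i}$ be arbitrary probabilistic polynomials. The missing
probability is then assigned to having one child of an extra type, which always has
exactly one child of its own type. An environment that follows a finite rational
Markov chain is also covered by the definition: drive the chain by i.i.d.\ random
maps, and record its state in the types.

\begin{lemma}\label{lem:binary}
A BPRE in which every $\pi(\sigma)$ is a power of $1/2$ can be transformed in
P-time into a BPRE with two equally likely environments and the same $q^*$.
\end{lemma}
\begin{proof}
We may assume $|\Sigma|\ge2$. Choose a complete binary prefix code in which
$\sigma$ has length $\log_2(1/\pi(\sigma))$. The new types are pairs $(i,p)$, where
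$p$ is a proper prefix of a codeword. On the bit $\beta$, an individual of type
$(i,p)$ has one child of type $(i,p\beta)$, unless $p\beta$ is the codeword of some
$\sigma$. In that case it reproduces according to $F_{\sigma,i}$, and its children
have the empty prefix. At the ends of the codewords we see the original process.
\end{proof}

We also need rational series. Let $\Delta$ be a finite alphabet, and let
$\varepsilon$ denote the empty word. A {\bf linear family} is a finite list of
functions $E_1,\dots,E_r:\Delta^*\to\Z$, specified by their values at $\varepsilon$
and by integer matrices $N_\sigma$, such that
\[
E_i(\sigma x)=\sum_j N_\sigma(i,j)\,E_j(x)\qquad(\sigma\in\Delta,\ x\in\Delta^*).
\]
The family is {\bf non-negative} if all $N_\sigma(i,j)$ and all $E_i(\varepsilon)$
are non-negative. A member of a linear family is called {\bf $\Z$-rational}, and a
member of a non-negative family is called {\bf $\N$-rational}. Both classes are
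effectively closed under pointwise sums and products, by direct sums and Kronecker
products of the matrices. The next two facts are well known, and we include their
proofs in the appendix.

\begin{proposition}\label{prop:pcp}
It is undecidable, and complete for the recursively enumerable sets, whether a
given $\Z$-rational function $m:A^*\to\Z$ vanishes on some non-empty word. This
holds for linear families of a fixed size.
\end{proposition}

\begin{lemma}\label{lem:dom}
Given a $\Z$-rational function $h$, one can compute $D_0$ such that, for every
integer $D\ge D_0$, the function $D^{|x|}+h(x)$ agrees on non-empty words with an
$\N$-rational function. A non-negative family for it can be computed, and its size
depends only on the size of the family for $h$.
\end{lemma}

\section{Comparing the extinction probability with $1/2$ is undecidable}

\begin{theorem}\label{thm:undec}
It is undecidable whether a given BPRE has $q^*=1/2$ or $q^*>1/2$, under the
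promise that one of the two holds. This is so for BPREs with two equally likely
environments, and also for BPREs with a fixed number of types. The problem
``$q^*>1/2$'' is complete for the recursively enumerable sets.
\end{theorem}

The section is organized as follows. In Section \ref{sec:real} we describe some
functions of a random word whose averages are extinction probabilities. In Section
\ref{sec:theta} we express the test ``$m=0$'' as a signed sum of powers of $1/2$.
In Section \ref{sec:red} we make the environment enumerate the terms of this sum.

\subsection{Functions realized by branching processes}\label{sec:real}

\begin{definition}
A function $g:\Delta^*\to[0,1]$ is {\bf realizable} if it belongs to a finite list
of functions $g_1,\dots,g_n:\Delta^*\to[0,1]$ with rational values at
$\varepsilon$, such that
\[
g_i(\sigma x)=F_{\sigma,i}\big(g_1(x),\dots,g_n(x)\big)
\]
for some probabilistic polynomials $F_{\sigma,i}$.
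\end{definition}

We extend functions on letters, such as $\pi$, multiplicatively to words.

\begin{lemma}\label{lem:avg}
Let $g:\Delta^*\to[0,1]$ be realizable, and let $\pi$ be a positive rational
distribution on $\Sigma=\Delta\cup\{\#\}$, where $\#$ is a new letter. Then we can
construct a BPRE with
\[
q^*=\pi(\#)\sum_{x\in\Delta^*}\pi(x)\,g(x).
\]
\end{lemma}
\begin{proof}
Say $g=g_1$. Use the given maps $F_\sigma$ for $\sigma\in\Delta$, and let $F_\#$ be
the constant map with value $(g_1(\varepsilon),\dots,g_n(\varepsilon))$. Almost
surely $\xi$ begins with $x\#$ for some $x\in\Delta^*$, and then $q_1(\xi)=g(x)$.
\end{proof}

Probabilistic polynomials have no negative coefficients. Part (ii) of the next
lemma provides a substitute for subtraction.

\begin{lemma}\label{lem:closure}
The following hold effectively.
\begin{itemize}
\item[(i)] Rational constants in $[0,1]$ and indicators of regular languages are
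realizable. So is $x\mapsto\theta(x)$, for any rational values
$\theta(\sigma)\in(0,1]$. Products and rational convex combinations of realizable
functions are realizable.
\item[(ii)] Let $E$ belong to a non-negative linear family in which every row of
$N_\sigma$ has sum at most $1/\theta(\sigma)$, for all $\sigma$. Then $2^{-E(x)}$
and $\theta(x)\,(1-2^{-E(x)})$ are realizable.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Constants and $\theta$ are immediate. For a regular language, list the
indicators of the languages accepted from the states of a deterministic automaton.
For a product or a convex combination, join the lists and add the new function.
Products and convex combinations of probabilistic polynomials are again
probabilistic.

(ii) Let the family be $E_1,\dots,E_r$, and put $g_i=2^{-E_i}$ and
$h_i=\theta\cdot(1-g_i)$. Fix $\sigma$ and $i$, and write
$E_i(\sigma x)=E_{j_1}(x)+\dots+E_{j_d}(x)$, with repetitions, where
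$0\le d\le1/\theta(\sigma)$. Then
\[
g_i(\sigma x)=\prod_{l=1}^d g_{j_l}(x),
\qquad
h_i(\sigma x)=\theta(\sigma)\sum_{l=1}^d h_{j_l}(x)\prod_{l'<l}g_{j_{l'}}(x).
\]
The second identity is the telescoping expansion of $1-\prod_l g_{j_l}$. Both
right-hand sides are probabilistic polynomials.
\end{proof}

\subsection{A zero test by exact cancellation}\label{sec:theta}

For $m\in\Z$, $a,b\in\N$ and $e\in\{0,1\}$, define
\[
Q_m(a,b,e)=(a+b+e)(a+b+e+1)+2m(a-b).
\]

\begin{lemma}\label{lem:theta}
For every integer $m$ the series
\[
\delta(m)=\sum_{e\in\{0,1\}}\ \sum_{a,b\ge0}(-1)^{a+b+e}\,2^{-Q_m(a,b,e)}
\]
converges absolutely. Moreover $\delta(0)>0$, and $\delta(m)=0$ for $m\ne0$.
\end{lemma}
\begin{proof}
The substitution $j=a+b+e$, $k=a-b$ is a bijection onto the integer pairs with
$|k|\le j$, since $e$ is determined by the parity of $j-k$. With $y=4^{-m}$ we get
\[
\delta(m)=\sum_{j\ge0}(-1)^j\,2^{-j(j+1)}\sum_{k=-j}^{j}y^k ,
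\]
which converges absolutely. For $m=0$ this is the alternating series
$1-\frac34+\frac5{64}-\cdots$. Its terms decrease in absolute value, so
$\delta(0)\ge1/4$.

For $m\neq0$ we have $y\ne1$, and
\[
(1-y)\,\delta(m)=\sum_{j\ge0}(-1)^j\,2^{-j(j+1)}\,(y^{-j}-y^{j+1})
=\sum_{j\in\Z}(-1)^j\,2^{-j(j+1-2m)}.
\]
Here the terms containing $y^{j+1}$ have been re-indexed by $j\mapsto-j-1$. The
involution $j\mapsto2m-1-j$ preserves $j(j+1-2m)$ and changes the parity of $j$. So
the last sum is $0$.
\end{proof}

\subsection{The reduction}\label{sec:red}

Let $m:A^*\to\Z$ be an instance of the problem in Proposition \ref{prop:pcp}. By
duplicating letters we may assume that $|A|$ is a power of $2$. We want the
environment to choose a word $w\in A^+$ and two numbers $a,b$, and the process to
contribute the corresponding term of $\delta(m(w))$.

There are two obstacles. The exponent must be $\N$-rational, although $Q_m$ has
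terms of both signs. Also, for a given $w$, infinitely many pairs $(a,b)$ must all
receive the same weight. We handle both by writing the low-order parts of $a$ and
$b$ in positional notation alongside $w$, and their high-order parts in unary.

By Lemma \ref{lem:dom}, choose a power of two $D\ge2$ such that both functions
$D^{|w|}\pm2m(w)-3$ agree on $A^+$ with $\N$-rational functions. Let
\[
\Gamma=A\times\{0,\dots,D-1\}^2,\qquad \Delta=\Gamma\cup\{\la,\lb\}.
\]
A word $z\in\Gamma^*$ has three tracks. The first is a word $w\in A^*$. The other
two are the base-$D$ expansions, most significant digit first, of numbers
$a_0,b_0<K$, where $K=D^{|z|}$. As functions of $z$, all of $a_0$, $b_0$, $K$ and
$K-1$ are $\N$-rational. Indeed, prepending a digit $\alpha$ adds $\alpha K$ to the
number represented, and $K-1$ is the number all of whose digits are $D-1$. We write
$m$ for $m(w)$.

Call $x\in\Delta^*$ {\bf well formed} if $x=\la^{a_1}\lb^{b_1}z$ with
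$z\in\Gamma^+$. For such a word put
\[
a=a_0+Ka_1,\qquad b=b_0+Kb_1,\qquad r=a_1+b_1 .
\]
The map $x\mapsto(w,a,b)$ is a bijection from the well-formed words onto
$A^+\times\N\times\N$.

\begin{lemma}\label{lem:exponent}
We can compute an integer $D_1$ and $\N$-rational functions $E^{(0)},E^{(1)}$ on
$\Delta^*$ such that, for all well-formed $x$ and $e\in\{0,1\}$,
\begin{equation}\label{eq:E}
E^{(e)}(x)=Q_{m(w)}(a,b,e)+D_1^{|w|}-3r .
\end{equation}
In their non-negative families, the rows of $N_\la$ and $N_\lb$ have sum at most $2$.
\end{lemma}
\begin{proof}
Fix $e$ and put $d=a_0+b_0+e$, so that $a+b+e=d+Kr$. Expanding, and using
$r^2=r+2\binom r2$, gives
\[
Q_m(a,b,e)-3r=H+a_1S+b_1T+\tbinom r2\,U,
\]
where $H,S,T,U$ depend only on $z$:
\begin{align*}
H&=d(d+1)+2m(a_0-b_0),\\
S&=K\,(K+2m-3)+3(K-1)+K(2d+1),\\
T&=K\,(K-2m-3)+3(K-1)+K(2d+1),\\
U&=2K^2 .
\end{align*}
By the choice of $D$, the functions $S,T,U$ agree on $\Gamma^+$ with $\N$-rational
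functions. The function $H$ is $\Z$-rational. So by Lemma \ref{lem:dom} the same is
true of $R=H+D_1^{|z|}$, for a $D_1$ that we choose large enough for both values of
$e$.

Take one non-negative family over $\Gamma$ containing these four $\N$-rational
functions, and keep the names $R,S,T,U$ for them. Extend the family to the alphabet
$\Delta$ by the rules
\begin{align*}
R(\la x)&=R(x)+S(x), & S(\la x)=S(\lb x)&=S(x)+U(x),\\
R(\lb x)&=R(x)+T(x), & T(\la x)=T(\lb x)&=T(x)+U(x),
\end{align*}
letting $\la$ and $\lb$ leave all other members unchanged, including $U$. Induction
on $r$ gives
\[
R(\la^{a_1}\lb^{b_1}z)=R(z)+a_1S(z)+b_1T(z)+\tbinom r2U(z).
\]
So we can take $E^{(e)}$ to be the extended function $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Put $\theta(\la)=\theta(\lb)=1/2$, and put $\theta(\gamma)=\theta_0$ for all
$\gamma\in\Gamma$. Here $\theta_0\in(0,1]$ is a rational number small enough for
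Lemma \ref{lem:closure}(ii) to apply to both $E^{(0)}$ and $E^{(1)}$.

Let $L_e^+$ and $L_e^-$ be the sets of well-formed words for which $a+b+e$ is even
and odd, respectively. Since $D$ is even and $z$ is non-empty, this parity depends
only on $e$ and the last letter. So these languages are regular. By Lemma
\ref{lem:closure}, the function
\[
g=\frac14\sum_{e\in\{0,1\}}
\Big(\mathbf 1_{L_e^+}\cdot\theta\cdot2^{-E^{(e)}}
+\mathbf 1_{L_e^-}\cdot\theta\cdot\big(1-2^{-E^{(e)}}\big)\Big)
\]
is realizable. It vanishes on words that are not well formed. A well-formed word
$x$ lies in $L_e^-$ for exactly one $e$, and therefore
\begin{equation}\label{eq:g}
g(x)=\frac{\theta(x)}4\Big(1+\sum_{e\in\{0,1\}}(-1)^{a+b+e}\,2^{-E^{(e)}(x)}\Big).
\end{equation}

Let $\pi(\la)=\pi(\lb)=\pi(\#)=1/4$, and let $\pi(\gamma)=1/(4|\Gamma|)$ for
$\gamma\in\Gamma$. With $\eta=\theta_0/(4|\Gamma|)$, a well-formed word has
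$\pi(x)\theta(x)=8^{-r}\eta^{|w|}$. The term $-3r$ in (\ref{eq:E}) cancels the
factor $8^{-r}$:
\[
\pi(x)\,\theta(x)\,2^{-E^{(e)}(x)}=c_w\,2^{-Q_{m(w)}(a,b,e)},
\qquad\text{where } c_w=\eta^{|w|}\,2^{-D_1^{|w|}}>0 .
\]
Thus the weight $c_w$ does not depend on $a$, $b$ or $e$. Now average (\ref{eq:g})
over $x$. All sums converge absolutely, because $\sum_x\pi(x)$ is finite and
$E^{(e)}\ge0$. We obtain
\[
\pi(\#)\sum_x\pi(x)g(x)=\rho+\frac1{16}\sum_{w\in A^+}c_w\,\delta(m(w)),
\qquad
\rho=\frac1{16}\Big(\frac87\Big)^2\frac{\theta_0}{4-\theta_0}.
\]
The number $\rho\in(0,1)$ is rational. Apply Lemma \ref{lem:avg} to the realizable
function $\frac12g+\frac12(1-\rho)$. Since $\pi(\#)\sum_x\pi(x)=1$, Lemma
\ref{lem:theta} shows that the resulting BPRE has
\[
q^*=\frac12+\frac{\delta(0)}{32}\sum_{w\in A^+:\ m(w)=0}c_w .
\]
So $q^*>1/2$ if $m$ vanishes on a non-empty word, and $q^*=1/2$ otherwise.

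The sizes of all the families, lists and automata above depend only on the size of
the family for $m$. Hence the number of types is bounded by a constant.
Alternatively, all values of $\pi$ are powers of $1/2$, so Lemma \ref{lem:binary}
yields a BPRE with two equally likely environments. Finally, $q^*>1/2$ holds if and
only if $\Pr(Z_t=0)>1/2$ for some $t$, so the problem is recursively enumerable.
\end{proof}

In these instances the fate of the population is settled at the first $\#$. The
undecidability is therefore not caused by criticality or by slow convergence.

\section{Approximating the extinction probability}\label{sec:approx}

\begin{theorem}\label{thm:approx}
There is an algorithm that, given any BPRE and a rational $\epsilon>0$, computes a
rational number $v$ with $v\le q^*\le v+\epsilon$.
\end{theorem}

The numbers $\Pr(Z_t=0)$ are computable and increase to $q^*$, so the task is to
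know when to stop. In Section \ref{sec:blocks} we choose random observation times
between which the mean matrices always have the same zero pattern. In Section
\ref{sec:two} we identify the two ways in which the process can survive. In Section
\ref{sec:alg} we make both of them effective.

\subsection{Cutting the environment into blocks}\label{sec:blocks}

Let $M_\sigma(i,j)$ be the expected number of children of type $j$ of an individual
of type $i$ in environment $\sigma$. For a word $w=w_1\cdots w_\ell$, let
$M_w=M_{w_1}\cdots M_{w_\ell}$, and let $B_w$ be the Boolean matrix marking the
positive entries of $M_w$. Fix an integer $\Lambda\ge2$ such that no individual has
more than $\Lambda$ children and every positive entry of every $M_\sigma$ is at
least $1/\Lambda$. The positive entries of $M_w$ then lie between $\Lambda^{-|w|}$
and $\Lambda^{|w|}$.

The matrices $B_w$, for $w\in\Sigma^+$, form a finite semigroup $\mathcal S$.
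Choose an idempotent $J\in\mathcal S$ for which $J\mathcal SJ$ is as small as
possible. Then $J\mathcal SJ$ is a group with identity $J$. Indeed, any idempotent
$J'\in J\mathcal SJ$ satisfies $J'\mathcal SJ'=J\mathcal SJ$ by minimality, so
$J=J'J=J'$, and a finite monoid with only one idempotent is a group. Fix a word
$u\in\Sigma^+$ with $B_u=J$.

Call a word \emph{closed} if it has the form $vuu$, where $v\in\Sigma^*$ and
$B_{uvu}=J$. A {\bf segment} is a closed word with no closed proper prefix.

\begin{lemma}\label{lem:tail}
Let $\ell_0=|\mathcal S|+3|u|$ and $\pi_{\min}=\min_\sigma\pi(\sigma)$. Almost
surely $\xi$ begins with a segment. The length of this segment exceeds $k\ell_0$
with probability at most $(1-\pi_{\min}^{\ell_0})^k$.
\end{lemma}
\begin{proof}
It suffices to show that every word $v'$ can be extended to a closed word by at
most $\ell_0$ letters. The matrix $B_{uv'u}$ lies in the group $J\mathcal SJ$. Its
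inverse is $B_{v''}$ for some word $v''$ of length at most $|\mathcal S|$. Then
$v'uv''uu$ is closed.
\end{proof}

Cut $\xi$ into consecutive segments $v_0uu,\ v_1uu,\ v_2uu,\dots$. They are i.i.d.
For $k\ge0$, define the {\bf observation time} $t_k$ to be the position between the
last two copies of $u$ in the segment $v_kuu$. For $k\ge1$, the environment between
$t_{k-1}$ and $t_k$ is the {\bf block} $W_k=uv_ku$, and $B_{W_k}=J$.

Let $\mathcal F_k$ be the $\sigma$-field generated by $v_0,\dots,v_k$ and by the
family tree up to generation $t_k$. The environment after time $t_k$ is
$W_{k+1}W_{k+2}\cdots$. These blocks are i.i.d.\ and independent of $\mathcal F_k$.

Write $i\to j$ if $J(i,j)=1$. This relation is transitive, since $J$ is idempotent.
Among the types $i$ with $i\to i$, the condition $i\to j\to i$ defines an
equivalence relation. We refer to its equivalence classes simply as {\bf classes}.

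\begin{lemma}\label{lem:compare}
There is a constant $\kappa$ such that, for every class $C$, all $i,i',j,j'\in C$
and every non-empty concatenation $W$ of blocks,
$0<M_W(i,j)\le\kappa\,M_W(i',j')$.
\end{lemma}
\begin{proof}
Positivity holds because $B_W=J$. By transitivity, rows $i$ and $i'$ of $M_u$ have
the same support, and so do columns $j$ and $j'$. Since $M_W=M_uM_vM_u$ for some
word $v$, we can take $\kappa$ to be the square of the ratio between the largest and
the smallest positive entry of $M_u$.
\end{proof}

\subsection{Two ways to survive}\label{sec:two}

\begin{definition}
An individual of type $i$ in generation $t$ is {\bf safe} if
$q_i(\xi_{t+1}\xi_{t+2}\cdots)=0$. A type $i$ is {\bf expanding} if $i\to i$ and
$\Ex\log M_{W_1\cdots W_k}(i,i)>0$ for some $k\ge1$.
\end{definition}

The expectation is finite by Lemma \ref{lem:tail}. Being safe depends on the future
environment, whereas being expanding is a property of the type alone.

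\begin{proposition}\label{prop:two}
Almost surely on the event of survival, either some individual is safe, or the
number of individuals of expanding type in generation $t_k$ tends to infinity with
$k$.
\end{proposition}
\begin{proof}
Consider an individual that lives at an observation time and whose type lies in a
class $C$. Its \emph{clan} consists of itself and of those descendants that live at
later observation times and have types in $C$. If $i\to j\to i'$ with $i,i'\in C$,
then $j\in C$. So the clan is itself a branching process, with types $C$ and with
the blocks as its environments.

If the process survives, then by K\"onig's lemma it has an infinite line of
descent. Some type occurs on this line at infinitely many observation times. From
its first such occurrence on, the types at all observation times lie in its class.
So some clan survives.

There are only countably many individuals, and we can condition on $\mathcal F_k$
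at the time when a clan is founded. Hence it suffices to prove the two claims
below. They concern the clan of one individual of type $i\in C$ in the environment
$W_1W_2\cdots$. Let $Y_k$ be the size of this clan after $k$ blocks.

\begin{claim}\label{cl:bounded}
Almost surely the clan dies out, or has a safe member, or satisfies $Y_k\to\infty$.
\end{claim}
\begin{proof}
For $j\in C$, let $p_j^{(k)}$ be the probability, given $W_{k+1},W_{k+2},\dots$,
that a clan founded after $k$ blocks by an individual of type $j$ dies out. If
$p_j^{(k)}=0$, then such an individual is safe. Let $\Pi_k$ be the product of these
probabilities over the members of our clan after $k$ blocks. This is the
conditional probability that the clan dies out, given all the blocks and the first
$k$ steps of the clan. By L\'evy's zero-one law, $\Pi_k\to0$ almost surely on the
event that the clan survives.

Fix $K$. Let $\mathcal E$ be the event that the clan survives, has no safe member,
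and satisfies $Y_k\le K$ infinitely often. We must show that $\Pr(\mathcal E)=0$.
Given $\epsilon>0$, choose $\eta\in(0,1)$ such that, with probability at least
$1-\epsilon$, no $p_j^{(0)}$ lies in the interval $(0,\eta)$.

Let $\tau_r$ be the $r$-th index $k$ with $Y_k\le K$. This is a stopping time, so
given $\tau_r<\infty$ the later blocks have their original distribution. Hence the
probability that $\tau_r<\infty$ and some $p_j^{(\tau_r)}$ lies in $(0,\eta)$ is at
most $\epsilon$. On $\mathcal E$, the product $\Pi_{\tau_r}$ has at most $K$
factors, and none of them is zero. Therefore
\[
\Pr(\mathcal E)\le\epsilon+\Pr\big(\mathcal E\cap\{\Pi_{\tau_r}\ge\eta^K\}\big).
\]
The last term tends to $0$ as $r\to\infty$, and $\epsilon$ was arbitrary.
\end{proof}

\begin{claim}\label{cl:drift}
If $Y_k\to\infty$ with positive probability, then every type in $C$ is expanding.
\end{claim}
\begin{proof}
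Fix $j\in C$, and put $X_{k,l}=\log M_{W_{k+1}\cdots W_l}(j,j)$ for $k\le l$. These
variables are superadditive: $X_{k,l'}\ge X_{k,l}+X_{l,l'}$ for $k\le l\le l'$. Also
$\Ex|X_{0,k}|=O(k)$, by Lemma \ref{lem:tail}. So Kingman's subadditive ergodic
theorem \cite{Kin68} gives
\begin{equation}\label{eq:kingman}
\lim_{k\to\infty}\frac{X_{0,k}}k=\sup_{k\ge1}\frac{\Ex X_{0,k}}k
\qquad\text{almost surely.}
\end{equation}

By the conditional Fatou lemma, $\Ex[Y_k\mid W_1,W_2,\dots]\to\infty$ with positive
probability. This conditional expectation equals
$\sum_{j'\in C}M_{W_1\cdots W_k}(i,j')$, which is at most $n\kappa\exp(X_{0,k})$ by
Lemma \ref{lem:compare}. So $X_{0,k}\to\infty$ with positive probability. Hence
there is a $k_0\ge1$ such that the events
\[
G_l=\{X_{l,l+k}\ge1\text{ for all }k\ge k_0\}
\]
have a common probability $\gamma>0$.

By the ergodic theorem, the set of $l$ for which $G_l$ occurs almost surely has
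density $\gamma$. Take every $k_0$-th element of this set. We obtain
$l_1<l_2<\cdots$, with gaps at least $k_0$ and with $l_r/r\to k_0/\gamma$.
Superadditivity gives $X_{0,l_r}\ge X_{0,l_1}+r-1$. So the limit in
(\ref{eq:kingman}) is at least $\gamma/k_0$, and $\Ex X_{0,k}>0$ for some $k$.
\end{proof}
This completes the proof of the proposition.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

We first compute the probability of being safe.

\begin{lemma}\label{lem:safe}
The distribution of the random set $R(\xi)=\{i: q_i(\xi)=0\}$ is rational and
computable.
\end{lemma}
\begin{proof}
For a set $S$ of types, let $\varphi_\sigma(S)$ be the set of types that, in
environment $\sigma$, have a child with type in $S$ with probability $1$. If $S$ is
the set of zero coordinates of $x\in[0,1]^n$, then $\varphi_\sigma(S)$ is the set of
zero coordinates of $F_\sigma(x)$.

Let $\Phi_t=\varphi_{\xi_1}\circ\dots\circ\varphi_{\xi_t}$, and let $V$ be the set of
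all types. Then $\Phi_t(V)$ is the set of zero coordinates of
$F_{\xi_1}\circ\dots\circ F_{\xi_t}(0)$, so these sets decrease to $R(\xi)$. The
sequence $(\Phi_t)$ is a finite Markov chain with rational transition probabilities.
Since $\Phi_t(V)$ never increases, it is constant on each bottom strongly connected
component of the chain. The distribution of $R(\xi)$ is therefore given by the
probabilities of reaching these components.
\end{proof}

Next we need to know that a large population of an expanding type rarely dies out,
with an effective meaning of ``large''. The proof is a supermartingale estimate and
is given in the appendix.

\begin{lemma}\label{lem:large}
There is a procedure that takes a type $i$ with $i\to i$ and a rational
$\epsilon>0$, and halts whenever $i$ is expanding. If it halts, it outputs a number
$K_i$ such that a population of $K_i$ individuals of type $i$, in the random
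environment $W_1W_2\cdots$, dies out with probability at most $\epsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
For $t=1,2,\dots$ do the following.
\begin{enumerate}
\item For every type $i$ with $i\to i$, run the procedure of Lemma \ref{lem:large}
for $t$ steps, with error $\epsilon/2$. Let $I_t$ be the set of types for which it
has halted.
\item Let $A_t$ be the event that generation $t$ contains a safe individual. Let
$H_t$ be the event that $(Z_{t_k})_i\ge K_i$ for some $i\in I_t$ and some $k$ with
$t_k+|u|\le t$. Compute $d_t=\Pr(Z_t=0)$ and $s_t=\Pr(A_t\cup H_t)$.
\item If $d_t+s_t\ge1-\epsilon/2$, output $d_t$ and stop.
\end{enumerate}

\emph{Step 2 is effective.} The history $(\xi_1,\dots,\xi_t,Z_0,\dots,Z_t)$ takes
finitely many values, with computable rational probabilities, and it determines
whether $H_t$ occurs. The event $A_t$ says that $R(\xi_{t+1}\xi_{t+2}\cdots)$ meets
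the support of $Z_t$. This random set is independent of the history, and its
distribution is known from Lemma \ref{lem:safe}.

\emph{The output is correct.} Clearly $d_t\le q^*$. Extinction has probability $0$
on $A_t$. The first index $k$ such that $(Z_{t_k})_i\ge K_i$ for some $i\in I_t$ is
a stopping time for $(\mathcal F_k)$. Applying Lemma \ref{lem:large} at this time
shows that $H_t$ and extinction occur together with probability at most
$\epsilon/2$. So when the algorithm stops,
\[
q^*\le1-s_t+\epsilon/2\le d_t+\epsilon .
\]

\emph{The algorithm stops.} A safe individual almost surely has a safe child,
because $q(\sigma\xi)=F_\sigma(q(\xi))$. So the events $A_t\cup H_t$ increase with
$t$, up to null sets. For large $t$, the set $I_t$ contains every expanding type. By
Proposition \ref{prop:two}, the union of these events therefore contains the event
of survival, up to a null set. Hence $\lim_t s_t\ge1-q^*$, while $\lim_t d_t=q^*$.
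\end{proof}

It follows that both $q^*>r$ and $q^*<r$ are semi-decidable, for rational $r$. The
undecidability in Theorem \ref{thm:undec} lies entirely in the case of equality.

\section{Approximation is PSPACE-hard}

We end with a simple observation. It shows that the P-time bounds of
\cite{ESY12,ESY-BMDP} do not extend to random environments, unless P $=$ PSPACE.

\begin{proposition}\label{prop:pspace}
It is PSPACE-hard to distinguish $q^*=0$ from $q^*=1$, even for BPREs with two
equally likely environments.
\end{proposition}
\begin{proof}
Universality of a nondeterministic finite automaton with one initial state is
PSPACE-complete \cite{MS72}. Take the states as types, and start with the initial
state. The environments are the input letters together with a new letter $\#$. On
an input letter, an individual has one child for each successor of its state. On
$\#$, it has one child in the initial state if its own state is accepting, and no
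children otherwise.

If the automaton accepts every word, then an accepting state is present in every
generation, so $q^*=0$. If it rejects a word $w$, then the factor $\#w\#$ kills
every population. This factor occurs almost surely, so $q^*=1$. Finally, duplicate
letters until their number is a power of $2$, make them equally likely, and apply
Lemma \ref{lem:binary}.
\end{proof}

Thus the qualitative problem ``$q^*=1$'' is PSPACE-hard, and by Theorem
\ref{thm:approx} its complement is recursively enumerable. We do not know whether
it is decidable.

\appendix

\section{Omitted material from Section 2}

\begin{proof}[Proof of Proposition \ref{prop:pcp}]
An instance of Post's correspondence problem consists of two morphisms
$\phi,\psi:A^*\to\{1,2\}^*$, and asks whether $\phi(w)=\psi(w)$ for some $w\in A^+$.
This problem is complete for the recursively enumerable sets \cite{Pos46}. Let
$\mathrm{val}(y)$ be the value of $y\in\{1,2\}^*$ in base $3$. The map
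$\mathrm{val}$ is injective, and
\[
\mathrm{val}(\phi(\sigma w))=\mathrm{val}(\phi(\sigma))\,3^{|\phi(w)|}
+\mathrm{val}(\phi(w)).
\]
So $\mathrm{val}(\phi(w))$ and $3^{|\phi(w)|}$ form a linear family, and likewise
for $\psi$. Take $m(w)=\mathrm{val}(\phi(w))-\mathrm{val}(\psi(w))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Let $h=E_1$ belong to the linear family $E_1,\dots,E_r$. Let $f_0$ be the indicator
of the empty word, and put $f_i=E_i-E_i(\varepsilon)f_0$ for $i\ge1$. Then
$f_0,\dots,f_r$ is a linear family, say with matrices $N'_\sigma$. Its values at
$\varepsilon$ lie in $\{0,1\}$, and $f_1=h$ on non-empty words.

Let $D_0\ge1$ bound all the sums $\sum_j|N'_\sigma(i,j)|$. For $D\ge D_0$, put
$p(x)=D^{|x|}$. Then
\[
(p\pm f_i)(\sigma x)=\Big(D-\sum_j|N'_\sigma(i,j)|\Big)p(x)
+\sum_j|N'_\sigma(i,j)|\,\big(p\pm\mathrm{sgn}(N'_\sigma(i,j))\,f_j\big)(x).
\]
So $p$ and the functions $p\pm f_i$ form a non-negative family, and $p+f_1$ is the
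required function.
\end{proof}

\section{Omitted material from Section 4}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Choose a rational $\alpha_0\in(0,1]$ with
$\Lambda^{2\alpha_0\ell_0}(1-\pi_{\min}^{\ell_0})<1$. For $k\ge1$, write
$W=W_1\cdots W_k$ and $\mu=M_W(i,i)$, so that
$\Lambda^{-|W|}\le\mu\le\Lambda^{|W|}$. A block has the same length as its segment.
So for rational $\alpha\in(0,\alpha_0]$, Lemma \ref{lem:tail} gives explicit
geometric bounds on the tails of the series defining $\Ex\,\mu^{-\alpha}$ and
$\Ex\,\Lambda^{2\alpha|W|}$. Both expectations are therefore finite and can be
computed to any precision.

The procedure searches, by dovetailing, for a pair $(k,\alpha)$ with
$\Ex\,\mu^{-\alpha}<1$. By dominated convergence, the right derivative of
$\alpha\mapsto\Ex\,\mu^{-\alpha}$ at $0$ is $-\Ex\log\mu$. So the search succeeds if
$i$ is expanding. Having found such a pair, the procedure finds a rational
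$\eta\in(0,1)$ and then a positive integer $K_0$ such that
\begin{equation}\label{eq:super}
(1-\eta)^{-\alpha}\,\Ex\,\mu^{-\alpha}
+K_0^{-\alpha}\eta^{-2\alpha}\,\Ex\,\Lambda^{2\alpha|W|}<1 .
\end{equation}
Define $f(0)=1$, and $f(z)=\min\{1,(K_0/z)^\alpha\}$ for $z\ge1$. The procedure
outputs a number $K_i$ with $f(K_i)\le\epsilon$.

To see that this is correct, start with $z$ individuals of type $i$, and let $z'$ be
the number of their descendants of type $i$ after $W$. We claim that
$\Ex f(z')\le f(z)$. This is trivial for $z<K_0$, so assume $z\ge K_0$.

Given $W$, the number $z'$ is a sum of $z$ independent variables with mean $\mu$ and
values in $[0,\Lambda^{|W|}]$. Each has variance at most
$\Lambda^{|W|}\mu\le\Lambda^{2|W|}\mu^2$. By Chebyshev's inequality, and because
$\min\{1,y\}\le y^\alpha$,
\[
\Pr\big(z'<(1-\eta)\mu z\ \big|\ W\big)
\le\Big(\frac{\Lambda^{2|W|}}{\eta^2z}\Big)^{\alpha}
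=f(z)\,K_0^{-\alpha}\eta^{-2\alpha}\Lambda^{2\alpha|W|}.
\]
On this event $f(z')\le1$. Outside it, $f(z')\le f(z)\,((1-\eta)\mu)^{-\alpha}$.
Taking expectations and using (\ref{eq:super}) proves the claim.

Now observe the population after every $k$ blocks, and each time discard all
individuals whose type is not $i$. The successive groups of $k$ blocks are i.i.d.,
so $f$ of the remaining population size is a non-negative supermartingale. If the
original population dies out, this supermartingale reaches $f(0)=1$. That happens
with probability at most $f(K_i)\le\epsilon$.
\end{proof}

\end{document}
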